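\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the number of $k$-sets fixed by a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $k$ is large, a random permutation of $n\ge 2k$ points almost never fixes a $k$-set. We show that new limit laws appear when it is conditioned to fix one. The number of fixed $k$-sets is then bounded in probability, and we determine all of its limiting distributions as $k\to\infty$. Their tails have order $j^{-c}\log j$, where $c=-\log\log 2/\log 2=0.5287\ldots$. If fixed sets which differ only in short cycles are identified, and $n-2k\to\infty$, the limit is Sibuya's distribution of index $c$, up to a periodic factor within $2\cdot 10^{-7}$ of $1$ in the generating function. The proof also extends Green and Sawhney's asymptotic formula for the chance of fixing a $k$-set from $n=\infty$ to all $n\ge 2k$.
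\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $w$ be uniformly distributed in $S_n$, and let $F_k$ be the number of $k$-element subsets of $\{1,\ldots,n\}$ which $w$ leaves invariant. By taking complements we may assume that $k\le n/2$. The case $k=1$ is Montmort's matching problem of 1708, where the limit is Poisson. Diaconis, Fulman and Guralnick \cite{DFG} looked for further limit laws among the primitive actions of $S_n$. They found that for fixed $k$ the limit of $F_k$ is a polynomial in independent Poisson variables. In every other case, theorems of {\L}uczak and Pyber \cite{LP} force the limit to be zero.

A limit of zero says nothing about the permutations which do have a fixed point. For the action on perfect matchings these are studied in \cite[Section 5]{DFG}. Here we study them for the action on $k$-sets with $k\to\infty$. Put
\[
\lambda=\frac1{\log 2},\qquad c=\log_2\lambda=0.52876\ldots,\qquad \delta=1+c-\lambda=0.08607\ldots.
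\]
Eberhard, Ford and Green \cite{EFG}, adapting work of Ford \cite{F1}, proved that
\begin{equation}\label{efg}
P(F_k>0)\asymp k^{-\delta}(\log k)^{-3/2}\qquad(2\le k\le n/2).
\end{equation}
Recently Green and Sawhney \cite{GS} found an asymptotic formula for $\lim_{n\to\infty}P(F_k>0)$. It contains a periodic function of $\log_2k$.

Since $E(F_k)=1$, the mean of $F_k$ given $F_k>0$ tends to infinity. Even so, no rescaling is needed to get a limit. Call a sequence of pairs $(n,k)$ {\it convergent}, with parameters $\xi,\alpha,d$, if $k\to\infty$ and
\[
\log_2k\to\xi\ \text{ in }\R/\Z,\qquad k/n\to\alpha\in[0,\tfrac12],\qquad n-2k\to d\in\{0,1,\ldots,\infty\}.
\]
Every sequence with $k\to\infty$ has a convergent subsequence.

\begin{theorem}\label{main}
Along a convergent sequence the following hold.
\begin{enumerate}
\item Given $F_k>0$, the variable $F_k$ converges in distribution to a finite random variable $F$, whose law depends only on $\xi,\alpha,d$.
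\item $P(F\ge j)\asymp j^{-c}\log j$ for $j\ge2$.
\item $P(F_k>0)\sim f(\xi)\,k^{-\delta}(\log k)^{-3/2}$, where $f=f_{\alpha,d}$ is a positive continuous function on $\R/\Z$ with $\max f/\min f<1+2\cdot10^{-7}$.
\end{enumerate}
\end{theorem}

The law of $F$ is given in Theorem \ref{formula}. It becomes much simpler if short cycles are ignored. Call two fixed $k$-sets {\it equivalent} if their symmetric difference is a union of cycles of length at most $\sqrt k$, and let $Z_k$ be the number of equivalence classes. Sibuya's distribution \cite{Si} of index $c$ has generating function $1-(1-z)^c$. It gives $j\ge1$ the mass
\begin{equation}\label{sib}
\frac{c(1-c)(2-c)\cdots(j-1-c)}{j!}.
\end{equation}

\begin{theorem}\label{sibuya}
Along a convergent sequence with $d=\infty$, and given $F_k>0$, the variable $Z_k$ converges in distribution to a variable $Z$ with
\[
E(z^Z)=1-(1-z)^c\,\frac{f(\xi-\log_2(1-z))}{f(\xi)}\qquad(0\le z<1).
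\]
The mixture of these laws over $\xi$, with density proportional to $f$, is exactly Sibuya's distribution \eqref{sib}. For all $\xi$ and $\alpha$,
\[
P(Z=1)\doteq .5288,\qquad P(Z=2)\doteq .1246,\qquad P(Z=3)\doteq .0611 .
\]
\end{theorem}

Section \ref{cycles} replaces the cycles of $w$ by a Poisson process. Section \ref{ballot} describes this process when it is kept below a barrier. Section \ref{upper} proves a uniform upper bound for $P(F_k\ge j)$, which also shows that the barrier may be imposed. Section \ref{poisson} proves a Poisson limit theorem for subset sums, and Section \ref{laws} derives the limit laws. Section \ref{related} gives applications, among them an asymptotic form of the {\L}uczak--Pyber theorem for even $n$, and says what is left open.

The barrier is Ford's idea \cite{F1}. The plan of changing measure and separating a lower process from an upper one is due to Green and Sawhney \cite{GS}. So are the statistics $\tau$ and $\varrho$ attached to these processes, the Poisson approximation to the chance of a fixed set, and the function $g$ of Section \ref{laws}. What is added here is control of the whole distribution, for finite $n$. From \cite{GS} we quote only a numerical bound on $g$.

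\section{Cycle lengths and a change of measure}\label{cycles}

For a finite multiset $A$ of integers, let $|A|$ be the number of parts and $\sigma(A)$ their sum. Let $r_A(m)$ be the number of the $2^{|A|}$ subcollections of $A$ which have sum $m$.

Let $A$ consist of the lengths of those cycles of $w$ which have length at most $k$, with one exception: if all cycles have length at most $k$, omit the cycle containing the point $1$. Then
\begin{equation}\label{FA}
F_k=F(A):=r_A(k)+r_A(n-k).
\end{equation}
Indeed, if some cycle is longer than $k$, then $\sigma(A)<n-k$ and the second term vanishes. Otherwise the two terms count the fixed sets which avoid $1$ and the complements of those which contain $1$.

Define $Z(A)$ like $F(A)$, except that in each of the two terms, subcollections which agree on the parts larger than $\sqrt k$ are counted once. Then
\begin{equation}\label{ZA}
Z_k=Z(A)\quad\text{unless}\quad n-\sqrt k\le\sigma(A)<n .
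\end{equation}

Let $H_k=1+\frac12+\cdots+\frac1k$, and let $q(m)$ be the proportion of elements of $S_m$ with no cycle of length at most $k$. Put
\[
D(s)=\begin{cases}e^{H_k}q(n-s)&\text{if }s<n-k,\\ e^{H_k}/n&\text{if }n-k\le s<n,\\ 0&\text{if }s\ge n.\end{cases}
\]
The recursion $mq(m)=1+\sum_{k<i<m-k}q(i)$ for $m>k$ gives $q(m)\le1/k$, so $D$ is bounded. It is known \cite{Gr} that $kq(m)=\omega(m/k)+o(1)$ as $k\to\infty$, uniformly in $m>k$. Here $\omega$ is Buchstab's function, which is continuous on $[1,\infty)$ and tends to $e^{-\gamma}$ at infinity. Hence along a convergent sequence, if $s/k\to v\notin\{1/\alpha-1,1/\alpha\}$, then
\begin{equation}\label{Dlim}
D(s)\to D_\alpha(v):=\begin{cases}e^\gamma\omega(1/\alpha-v)&\text{if }v<1/\alpha-1,\\ e^\gamma\alpha&\text{if }1/\alpha-1<v<1/\alpha,\\ 0&\text{if }v>1/\alpha.\end{cases}
\end{equation}
For $\alpha=0$ this is read as $D_0=1$.

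Put $T=\lambda H_k$, so that $2^T\sim e^\gamma k$. Under a probability $Q$, let $t_1<\cdots<t_N$ be a Poisson process of rate one on $(0,T]$. Let
\[
J(t)=\min\{j:\lambda H_j\ge t\},\qquad a_i=J(t_i),\qquad A=\{a_1,\ldots,a_N\}.
\]
Note that $J(t)\asymp2^t$, and that $J(T-t)/k\to2^{-t}$ for fixed $t$.

\begin{lemma}\label{tilt}
For every non-negative function $\phi$,
\[
E\,\phi(A)=e^{-\delta H_k}\,E_Q\big[2^{-c(N-T)}D(\sigma(A))\,\phi(A)\big].
\]
\end{lemma}

\begin{proof}
Consider a multiset with $N$ parts and sum $s$, having $m_j$ parts equal to $j$ for $j\le k$. Let $p=\prod_j1/(j^{m_j}m_j!)$. The multiset arises from $w$ with probability $p\,q(n-s)$ if $s<n-k$. It arises with probability $p/n$ if $n-k\le s<n$, because the length of the cycle containing $1$ is uniform. In all cases the probability is $p\,e^{-H_k}D(s)$.

Under $Q$ the multiplicities are independent Poisson variables of means $\lambda/j$, so the probability is $p\,e^{-\lambda H_k}\lambda^N$. Finally, $e^{(\lambda-1)H_k}\lambda^{-N}=e^{-\delta H_k}2^{-c(N-T)}$.
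\end{proof}

We will often use Mecke's formula for the Poisson process $\Pi=\{t_i\}$. For $\psi\ge0$ it states that
\[
E_Q\sum_{t\in\Pi}\psi(t,\Pi\setminus\{t\})=\int_0^TE_Q\,\psi(t,\Pi)\,dt .
\]

\section{The ballot problem}\label{ballot}

In this section $T$ is any positive number. Let $N(t)$ be the number of points in $(0,t]$. For $x,y\ge0$ with $T+x-y$ an integer, let $B(x,y)$ be the event that
\[
N(t)\le t+x\ \text{ for all }t\le T,\qquad N(T)=T+x-y.
\]
Thus the path $x+t-N(t)$ goes from $x$ to $y$ without becoming negative. Write $b_T(x,y)=Q(B(x,y))$. Let $\pi_j(s)=e^{-s}s^j/j!$ for real $s$, and put $V(x)=\sum_{0\le j\le x}\pi_j(j-x)$.

\begin{lemma}\label{bal}
\begin{enumerate}
\item $b_T(x,y)\ll(1+x)(1+y)(1+T)^{-3/2}$.
\item If $T\to\infty$ with $x,y$ bounded, then $\sqrt{2\pi}\,T^{3/2}b_T(x,y)=V(x)y+o(1)$.
\item $V$ is non-decreasing and $V(x)\asymp1+x$.
\end{enumerate}
\end{lemma}

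\begin{proof}
Let $N=T+x-y$. Ford \cite{F2} proved that for $N\ge1$
\begin{equation}\label{ford}
Q\big(B(x,y)\mid N(T)=N\big)=1-e^{-2xy/N}+O\Big(\frac{1+x+y}N\Big).
\end{equation}
Since $\pi_N(T)/(N+1)=\pi_{N+1}(T)/T\ll T^{-3/2}$, this gives (1).

For (2) we may take $y>0$, as $b_T(x,0)=0$. The ballot theorem \cite{Ta} states that $b_T(0,y)=(y/T)\pi_{T-y}(T)$. A path from $x$ to $y$ which becomes negative has a last zero, at a time $j-x$ with $j>x$ an integer. Hence
\[
\pi_N(T)-b_T(x,y)=\sum_{x<j\le N}\pi_j(j-x)\,\frac y{y+N-j}\,\pi_{N-j}(y+N-j).
\]
By Abel's binomial identity, the same sum over all $0\le j\le N$ equals $\pi_N(T)$. So $b_T(x,y)$ is the sum over $0\le j\le x$, a classical formula. Now (2) follows from Stirling's formula.

The inequality $b_T(x,y)\le b_T(x+s,y+s)$ gives $V(x)y\le V(x+s)(y+s)$, and \eqref{ford} gives $V(x)y=2xy+O(1+x+y)$. Let $y\to\infty$ in both. As $V(0)=1$, this proves (3).
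\end{proof}

A {\it configuration} is a locally finite subset of $(0,\infty)$. Define measures $\mu_x^-$ and $\mu_y^+$ on configurations as follows. On events which depend only on the points in $(0,\ell]$, their densities with respect to the Poisson process are, respectively,
\begin{gather*}
V(x+\ell-N(\ell))\,1\{N(t)\le t+x\text{ for }t\le\ell\},\\
(y-\ell+N(\ell))\,1\{N(t)\ge t-y\text{ for }t\le\ell\}.
\end{gather*}
To see that these are consistent, split $b_T(x,y)$ at time $\ell$, or at time $T-\ell$, and let $T\to\infty$. Lemma \ref{bal} and dominated convergence show that the two densities have means $V(x)$ and $y$ for all $\ell,x,y$. By the Markov property they are martingales in $\ell$.

The measures increase with $x$ and $y$. Let $\mu^-$ and $\mu^+$ be their limits. Each is a countable sum of finite measures, so Tonelli's theorem applies to them. We call $\{t_i\}$ the {\it lower} configuration and $\{T-t_i\}$ the {\it upper} configuration.

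\begin{lemma}\label{ends}
Fix $x$ and $\ell$, and let $T\to\infty$ and $y_T\to y>0$. Under the measure $\sqrt{2\pi}\,T^{3/2}Q(\,\cdot\,\cap B(x,y_T))$, the joint distribution of the lower and upper configurations in $(0,\ell]$ converges in total variation to their distribution under $\mu_x^-\times\mu_y^+$.
\end{lemma}

\begin{proof}
Let the two configurations have $N^-$ and $N^+$ points in $(0,\ell]$. Their joint density is the product of the two barrier indicators and
\[
\sqrt{2\pi}\,T^{3/2}\,b_{T-2\ell}(x+\ell-N^-,\;y_T-\ell+N^+).
\]
Apply Lemma \ref{bal} and dominated convergence.
\end{proof}

\begin{lemma}\label{repel}
Uniformly for $T\ge1$ and $x,y,\ell\ge0$,
\begin{align*}
E_Q\Big[\sum_{\ell<t_i\le T-\ell}2^{i-t_i-x};\,B(x,y)\Big]&\ll(1+x)(1+y)(1+\ell)^{-1/2}\,T^{-3/2},\\
E_Q\Big[\sum_{t_i\le T-\ell}2^{t_i-T};\,B(x,y)\Big]&\ll(1+x)(1+y)\,2^{-\ell}\,T^{-3/2}.
\end{align*}
\end{lemma}

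\begin{proof}
If the path jumps from $z$ to $z-1$ at time $t_i$, then $i-t_i-x=1-z$. By Mecke's formula the first expectation is
\[
\int_\ell^{T-\ell}\sum_z2^{1-z}\,b_t(x,z)\,b_{T-t}(z-1,y)\,dt,
\]
where $z\ge1$ runs over a coset of $\Z$. Lemma \ref{bal}(1) gives the stated bound. Deleting a point takes $B(x,y)$ into $B(x,y+1)$, so the second expectation is at most $b_T(x,y+1)\int_0^{T-\ell}2^{t-T}dt$.
\end{proof}

\section{An upper bound}\label{upper}

From now on $T=\lambda H_k$. Let $M=\max_{0\le t\le T}(N(t)-t)$. The events
\[
C(x,y)=B(x,y)\cap\{M>x-1\},\qquad x=0,1,2,\ldots,
\]
partition the sample space.

\begin{lemma}\label{dom}
For $j\ge1$,
\[
Q\big(F(A)\ge j,\ C(x,y)\big)\ll2^{-y}\min(1,2^x/j)\,(1+x)(1+y)\,T^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $m$ be $k$ or $n-k$, and let $A_i$ be $A$ with the part $a_i$ removed. Then
\[
m\,r_A(m)=\sum_ia_i\,r_{A_i}(m-a_i),\qquad m\,1\{r_A(m)>0\}\le\sum_ia_i\,1\{r_{A_i}(m-a_i)>0\}.
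\]
Deleting a point takes $C(x,y)$ into $C'=B(x,y+1)\cap\{M>x-2\}$. The set of $t$ with $J(t)=a$ has length $\lambda/a$. So Mecke's formula gives
\begin{align*}
E_Q[r_A(m);C(x,y)]&\le(\lambda/k)\,E_Q[2^N;C'],\\
Q(r_A(m)>0,\ C(x,y))&\le(\lambda/k)\,E_Q[\Sigma;C'],
\end{align*}
where $\Sigma$ is the number of distinct subset sums of $A$. On $C'$ we have $2^N/k\asymp2^{x-y}$. The first inequality, with Markov's inequality and Lemma \ref{bal}(1), proves the bound with the factor $2^x/j$. This also settles the case $x\le2$.

Let $x\ge3$. On $C'$ some $i$ has $i-t_i>x-2$, and $\Sigma\le2^{N-i}(1+a_1+\cdots+a_i)$ for this $i$. Therefore
\[
\Sigma/k\ll2^{-y}\sum_{h\le i}2^{t_h-t_i}\,2^{i-t_i-x},
\]
where the sum is now over all pairs $h\le i$. The terms with $h=i$ are bounded by Lemma \ref{repel} with $\ell=0$. For the terms with $h<i$, apply Mecke's formula to the point $t_h$. Deleting it lowers $i$ by one and takes $C'$ into $B(x,y+2)$, and $\int_0^{t_i}2^{t-t_i}dt\le\lambda$. So Lemma \ref{repel} bounds these terms too.
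\end{proof}

On $C(x,y)$ the weight in Lemma \ref{tilt} is $O(2^{-c(x-y)})$. Hence the contribution of $C(x,y)$ to $k^\delta(\log k)^{3/2}P(F_k\ge j)$ is
\begin{equation}\label{contrib}
\ll(1+x)\,2^{-cx}\min(1,2^x/j)\cdot(1+y)\,2^{-(1-c)y}.
\end{equation}
Since $0<c<1$, we may sum over $x$ and $y$ to get the following.

\begin{theorem}\label{tail}
Uniformly for $2\le k\le n/2$ and $j\ge1$,
\[
P(F_k\ge j)\ll k^{-\delta}(\log k)^{-3/2}\,j^{-c}\log(2j).
\]
\end{theorem}

\section{A Poisson limit for subset sums}\label{poisson}

Fix a convergent sequence. We first define the statistics which enter the limit.

For a lower configuration $\Pi^-$, let $A^\ell$ be the multiset of the $J(t)$ with $t\in\Pi^-$ and $t\le\ell$. If $d<\infty$, add to $A^\ell$ one extra part equal to $d$. Put
\[
\tau_j=\lim_{\ell\to\infty}2^{-|A^\ell|}\,\#\{m:r_{A^\ell}(m)=j\}\quad(j\ge1),\qquad\tau=\sum_{j\ge1}\tau_j\le1 .
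\]
These limits exist. Indeed, $2^{-|A|}\sum_m\min(r_A(m),j)$ does not increase when a part is added to $A$, and one can take second differences in $j$.

For an upper configuration $\Pi^+$, let $u_1,u_2,\ldots$ be the numbers $2^{-t}$ with $t\in\Pi^+$. Let $\epsilon_1,\epsilon_2,\ldots$ be independent and uniform on $\{0,1\}$, and put
\[
\varrho_\eta(v)=\frac1{2\eta}\,P_\epsilon\Big(\Big|\sum_i\epsilon_iu_i-v\Big|\le\eta\Big).
\]
We will see that $\varrho_\eta(v)$ has a limit $\varrho(v)$ in probability as $\eta\to0$. Put
\[
\rho=\varrho(1)+\varrho(1/\alpha-1),
\]
omitting the second term if $\alpha=0$.

Cut $(0,T]$ into {\it cells}: unit intervals laid from each end, and one central interval of length between $1$ and $3$. In this section the number of points in each cell is fixed, so the points are independent and uniform in their cells. Label them $1,\ldots,N$ cell by cell from the left, without sorting inside a cell. Let $s_i=2^t$, where $t$ is the left endpoint of the cell of point $i$. The law of $a_i$ is unimodal with largest atom $O(1/s_i)$, so
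\begin{equation}\label{smooth}
\max_mP(a_i=m)\ll\frac1{s_i},\qquad\sum_m|P(a_i=m+h)-P(a_i=m)|\ll\frac{|h|}{s_i}.
\end{equation}
Put $\beta_i=2^i/s_i$. Let $R_\ell$ be the sum of $\beta_i$ over the points outside the first $\ell$ and last $\ell$ cells. Let $S_\ell$ be the sum of $s_i/k$ over the points outside the last $\ell$ cells.

\begin{prop}\label{quenched}
Suppose that the cell counts, which depend on $k$, satisfy the following.
\begin{enumerate}
\item[(i)] $2^N/k\to\theta\in(0,\infty)$.
\item[(ii)] For each $\ell$, the counts in the $\ell$th cells from the two ends are eventually constant.
\item[(iii)] $\lim_{\ell\to\infty}\limsup_{k\to\infty}(R_\ell+S_\ell)=0$.
\end{enumerate}
Let $\Pi^-,\Pi^+$ have the limiting counts, with points independent and uniform in their cells. Then $\varrho(v)$ exists for each $v$. Moreover, jointly with the two configurations,
\[
\big(\sigma(A)/k,\ F(A),\ Z(A)\big)\ \to\ \Big(\sum_iu_i,\ \sum_jjY_j,\ \sum_jY_j\Big)
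\]
in distribution. Here, given $\Pi^\pm$, the $Y_j$ are independent Poisson variables of means $\theta\tau_j\rho$. The third coordinate is omitted if $d<\infty$.
\end{prop}

The proof is by moments, as in the Poisson law of Erd\H{o}s and Hall \cite{EH} for subset sums in finite abelian groups. Sorting tuples by the places where their rank increases is a device of Ford, Green and Koukoulopoulos \cite{FGK}.

\begin{proof}
The hypotheses imply that $R_0$ is bounded. They also imply that $\Pi^+$ is infinite: if it had only $m$ points, we would eventually have $R_\ell\ge\beta_{N-m}\gg2^{\ell-m}$. By (iii), $\sum u_i$ is finite, and it has no atoms.

Choose $\ell(k)\to\infty$, let $L$ be the number of points in the first $\ell(k)$ cells, and put $A'=\{a_1,\ldots,a_L\}$. We take $\ell(k)$ to grow so slowly that the counts in the first and last $\ell(k)$ cells have reached their limits, that $L=o(N)$, and that always $\sigma(A')<\sqrt k$. If $d=\infty$ we also require $\sigma(A')<n-2k$. Take the points in these cells from $\Pi^\pm$, and all other points independent of $\Pi^\pm$. Then $\sigma(A)/k\to\sum u_i$ by (iii). We condition on $\Pi^-$ throughout.

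Let $I=\{L+1,\ldots,N\}$ and $\chi(m)=r_{A'}(k-m)+r_{A'}(n-k-m)$. If $\alpha=0$ we omit the second term, which is harmless because $\sigma(A)<n-k$ for large $k$. Put
\[
E_j=\{m:\chi(m)=j\},\qquad Y_{j,k}=\#\Big\{\epsilon\in\{0,1\}^I:\sum_{i\in I}\epsilon_ia_i\in E_j\Big\}.
\]
Then $F(A)=\sum_{j\ge1}jY_{j,k}$. The support $E_*$ of $\chi$ has at most $2^{L+1}$ elements and does not contain $0$.

Fix $r\ge1$. Regard an $r$-tuple of vectors in $\{0,1\}^I$ as a matrix $e$ with $r$ rows and columns $e_i$, and write $ea=\sum_{i\in I}a_ie_i\in\Z^r$. Read the columns from $i=N$ downwards. Call $i$ a {\it pivot} if $e_i$ is not in the real span of the columns read before it. For given pivots $i_1>\cdots>i_q$ we use two facts.
\begin{enumerate}
\item[(a)] There are $O(\prod_p2^{i_p-L})$ matrices with these pivots. Indeed, there are boundedly many choices for the pivot columns, and a subspace of dimension $p$ contains at most $2^p$ points of $\{0,1\}^r$.
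\item[(b)] For each such matrix, there are $q$ coordinates of $ea$ which take any prescribed values with probability $O(\prod_p1/s_{i_p})$. Indeed, choose $q$ rows on which the pivot columns are independent, condition on the other $a_i$, and use \eqref{smooth}.
\end{enumerate}

{\it Step 1: dependent rows.} Consider matrices of rank $q<r$ whose rows are distinct and non-zero. We claim that the expected number of these with $ea\in E_*^r$ tends to $0$.

The column space of such a matrix projects isomorphically onto some $q$ coordinates, and any other coordinate is a linear form in these. A linear form which takes only the values $0,1$ on $\{0,1\}^q$ is zero or a coordinate. Both are excluded, so the column space contains at most $2^q-1$ points of $\{0,1\}^r$. This improves (a) by a factor $O((1-2^{-r})^{i_q-L})$. With (b), the expected number is
\[
\ll\sum_{q<r}\ \sum_{i_1>\cdots>i_q>L}(1-2^{-r})^{i_q-L}\beta_{i_1}\cdots\beta_{i_q}.
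\]
For fixed $\ell$, the terms with $i_q$ in the last $\ell$ cells contribute $o(1)$, and the others contribute $O(R_\ell)$. The claim follows from (iii).

{\it Step 2: independent rows.} Let $\psi$ be a bounded continuous function of finitely many points of $\Pi^+$. For $\mathbf m\in\Z^r$ put
\[
K(\mathbf m)=k^r\,2^{-r|I|}\sum_{e\text{ of rank }r}E[\psi;\ ea=\mathbf m].
\]
By (a), (b) and (i), the matrices with pivots $i_1,\ldots,i_r$ contribute $O(\beta_{i_1}\cdots\beta_{i_r})$. So $K$ is bounded. We claim that
\begin{equation}\label{equi}
\lim_{\eta\to0}\ \limsup_{k\to\infty}\ \sup_{|\mathbf m-\mathbf m'|\le\eta k}|K(\mathbf m)-K(\mathbf m')|=0 .
\end{equation}

Take $\ell$ so large that $\psi$ depends only on the last $\ell$ cells. The matrices with a pivot outside these cells contribute $O(R_\ell)$ to $K$. For each of the remaining matrices, $E[\psi;\,ea=\mathbf m]=O_\ell(k^{-r})$.

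Now look at the $h$ largest indices outside the last $\ell$ cells. Since $\Pi^+$ is infinite, they have $s_i\gg_{\ell,h}k$. Discard the matrices in which some unit vector of $\Z^r$ does not occur among these $h$ columns. They contribute $O_\ell((1-2^{-r})^h)$.

For a matrix which has not been discarded, choose one occurrence of each unit vector. Let $a'\in\Z^r$ be the vector of the corresponding $a_i$. It is independent of $\psi$ and $ea-a'$, so
\[
E[\psi;\ ea=\mathbf m]=\sum_{\mathbf v}P(a'=\mathbf m-\mathbf v)\,E[\psi;\ ea-a'=\mathbf v].
\]
The last factor is $O_\ell(k^{-r})$, because $ea-a'$ still involves all the pivots. By \eqref{smooth}, moving $\mathbf m$ by at most $\eta k$ changes the sum by $O_{\ell,h}(\eta k^{-r})$. Choosing first $\ell$, then $h$, then $\eta$ proves \eqref{equi}.

{\it Step 3: the limit of $K$.} Let $v_1,\ldots,v_r$ be real and $\eta_1,\ldots,\eta_r>0$. Average $K$ over the box $|m_p-v_pk|\le\eta_pk$. The matrices of rank less than $r$ form a proportion $o(1)$ of all matrices, and $\sum\epsilon_iu_i$ has no atoms. So by (iii) the average tends to
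\begin{equation}\label{avg}
E\Big[\psi\prod_p\varrho_{\eta_p}(v_p)\Big].
\end{equation}
It follows from \eqref{equi} that \eqref{avg} has a limit as the $\eta_p$ tend to $0$, and that $K(\mathbf m)$ has the same limit whenever $\mathbf m/k\to(v_1,\ldots,v_r)$.

Taking $r=2$ and $\psi=1$ shows that $\varrho_\eta(v)$ is Cauchy in $L^2$. Taking general $r$ shows that it is bounded in every $L^r$. Hence it converges in every $L^r$ to a limit $\varrho(v)$, and
\begin{equation}\label{Klim}
K(\mathbf m)\to E\Big[\psi\prod_p\varrho(v_p)\Big]\quad\text{whenever }\mathbf m/k\to(v_1,\ldots,v_r).
\end{equation}

{\it Step 4: moments.} If $d=\infty$, the set $E_j$ consists of $(\tau_j+o(1))2^L$ points near $k$ and, when $\alpha>0$, as many near $n-k$. If $d<\infty$, it consists of $(2\tau_j+o(1))2^L$ points near $k$, and $\rho=2\varrho(1)$. Here ``near'' means within $o(k)$. So Step 1 and \eqref{Klim} give, for all $r_1,\ldots,r_h\ge0$,
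\[
E\Big[\psi\prod_{j\le h}(Y_{j,k})_{r_j}\Big]\to E\Big[\psi\prod_{j\le h}(\theta\tau_j\rho)^{r_j}\Big],
\]
where $(Y)_r$ is the falling factorial. In particular, all moments of each $Y_{j,k}$ are bounded.

Consider any subsequential limit in distribution of $(\Pi^+,Y_{1,k},Y_{2,k},\ldots)$. By uniform integrability, its conditional factorial moments given $\Pi^+$ are those of independent Poisson variables of means $\theta\tau_j\rho$. These moments determine the conditional law. Also, at most $2^{L+1}/h$ integers $m$ have $\chi(m)>h$. Since $K$ is bounded for $r=1$, the chance that $Y_{j,k}>0$ for some $j>h$ is $O(1/h)$. Hence $\sum jY_{j,k}$ and $\sum Y_{j,k}$ converge jointly to $\sum jY_j$ and $\sum Y_j$.

{\it Step 5: equivalence classes.} Let $d=\infty$, so that the two terms of $\chi$ have disjoint supports. Then $Z(A)=\sum_jY_{j,k}$ unless two distinct vectors $\epsilon$ with sums in $E_*$ agree at all $i$ with $a_i>\sqrt k$. For fixed $\ell$ and large $k$, such a pair is a matrix of rank $2$ with a pivot outside the last $\ell$ cells. By (a) and (b) the expected number of such pairs is $O(R_\ell)$. By (iii), this completes the proof.
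\end{proof}

\section{The limit laws}\label{laws}

Put $C_0=e^{(\lambda-1)\gamma}(\log2)^{3/2}/\sqrt{2\pi}$, and write $D_\alpha$ for $D_\alpha(\sum u_i)$. Let $\Theta(\xi)$ be the set of positive $\theta$ with $\log_2\theta\equiv-\xi\pmod1$.

\begin{theorem}\label{formula}
Let $\phi$ be a bounded non-negative function of two integers with $\phi(0,0)=0$. If $d<\infty$, assume that $\phi$ depends only on its first argument. Along a convergent sequence, $k^\delta(\log k)^{3/2}E\,\phi(F_k,Z_k)$ tends to the finite limit
\[
C_0\sum_{\theta\in\Theta(\xi)}\theta^{-c}\iint D_\alpha\ E\,\phi\Big(\sum_jjY_j,\ \sum_jY_j\Big)\,d\mu^-d\mu^+,
\]
where the $Y_j$ are independent Poisson variables of means $\theta\tau_j\rho$.
\end{theorem}

\begin{proof}
Fix $x>0$ and numbers $y_k\to y>0$ with $T+x-y_k\in\Z$. Put $B=B(x,y_k)$. On $B$ we have $2^N/k\to\theta=e^\gamma2^{x-y}$, and $\theta\in\Theta(\xi)$.

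Let $B^*$ be the event that the cell counts are those of some configuration in $B$. Then $B\subseteq B^*\subseteq B(x+3,y_k+3)$, so $Q(B)\asymp Q(B^*)\asymp T^{-3/2}$. Given $B^*$, the counts in the end cells are tight by Lemma \ref{ends}. By Lemma \ref{repel}, $R_\ell+S_\ell$ has conditional mean $O((1+\ell)^{-1/2})$, and it decreases with $\ell$.

So any subsequence has a further subsequence along which the end counts and all the $R_\ell+S_\ell$ converge jointly in distribution. By Skorokhod's representation theorem and Fatou's lemma, we may realize the counts so that (i)--(iii) hold almost surely. Thus, given $B^*$, the conclusion of Proposition \ref{quenched} holds with random $\Pi^\pm$.

A configuration in $B^*\setminus B$ which respects the barrier in the first and last $\ell$ cells has $R_\ell\ge1$. So, up to an event of conditional probability $O(\ell^{-1/2})$, the event $B$ is determined by those cells. Hence the conclusion of Proposition \ref{quenched} also holds given $B$. By Lemma \ref{ends}, the law of $\Pi^\pm$ is now proportional to $\mu_x^-\times\mu_y^+$, whatever the subsequence. In particular $\varrho(v)$ exists as a limit in $\mu_y^+$-measure.

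Since $\sum u_i$ has no atoms, we may use \eqref{Dlim} and ignore the exceptional event in \eqref{ZA}. On $B$ the weight $2^{-c(N-T)}$ tends to $e^{c\gamma}\theta^{-c}$. By Lemma \ref{tilt}, the contribution of $B$ to $k^\delta(\log k)^{3/2}E\,\phi(F_k,Z_k)$ therefore tends to
\[
C_0\,\theta^{-c}\iint D_\alpha\ E\,\phi\Big(\sum_jjY_j,\ \sum_jY_j\Big)\,d\mu_x^-d\mu_y^+ .
\]

Sum this over the finitely many values of $y$ in $(0,2x)$. Here we avoid the countably many $x$ for which a limiting value of $y$ is an endpoint. The events $B(x,y_k)$ in the sum are disjoint, and they cover every $C(x',y')$ with $x',y'<x$. By \eqref{contrib} with $j=1$, the contribution of what is left tends to $0$ as $x\to\infty$, uniformly in $k$. Monotone convergence gives the formula, and the limit is finite by Theorem \ref{tail}.
\end{proof}

As in \cite{GS}, put $g(\xi)=\sum_{\theta\in\Theta(\xi)}\theta^{-c}(1-e^{-\theta})$. This is a positive continuous function on $\R/\Z$. By \cite[Theorem 1.1]{GS},
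\begin{equation}\label{gflat}
\max g/\min g<1+2\cdot10^{-7}.
\end{equation}
For $s>0$ we have
\begin{equation}\label{scale}
\sum_{\theta\in\Theta(\xi)}\theta^{-c}(1-e^{-s\theta})=s^c\,g(\xi-\log_2s).
\end{equation}
Expressions like the right side are read as $0$ when $s=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\phi$ to be the indicator that the first argument is positive. By \eqref{scale}, the limit in Theorem \ref{formula} is
\begin{equation}\label{fdef}
f(\xi)=C_0\iint D_\alpha\,(\tau\rho)^c\,g(\xi-\log_2(\tau\rho))\,d\mu^-d\mu^+ .
\end{equation}
This is positive by \eqref{efg}. With \eqref{gflat} we get (3). Dividing Theorem \ref{formula} by (3) gives (1). The upper bound in (2) follows from Theorem \ref{tail}.

For the lower bound, let
\[
\mathcal E_\ell=2^{-|A^\ell|}\sum_mr_{A^\ell}(m)^2 .
\]
This increases with $\ell$, to a limit $\mathcal E$. If $\mathcal E$ is finite then $\sum j\tau_j=1$ and $\sum j^2\tau_j\le\mathcal E$. The extra part $d$ at most doubles $\mathcal E_\ell$, so we may ignore it in bounding $\mathcal E$.

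Given the counts in the first $\ell$ cells, two subcollections which last differ at the index $i$ have equal sums with probability $O(1/s_i)$. So the conditional mean of $\mathcal E_\ell$ is $O(1+\sum_i\beta_i)$. Moving points within unit cells raises the barrier by at most $1$. Hence, by Lemmas \ref{ends} and \ref{repel} with $y=1$,
\[
\int\mathcal E\,d\mu_x^-\ll\int\Big(1+\sum_i2^{i-t_i}\Big)d\mu_{x+1}^-\ll2^x(1+x).
\]
The total mass of $\mu_x^-$ is $V(x)\asymp1+x$. Taking $x=\log_2j$, we find a constant $C$ such that $\mu^-(\mathcal E\le Cj)\gg\log j$.

Since $f>0$, there is $\eta>0$ such that the set where $D_\alpha\ge\eta$ and $\rho\ge\eta$ has positive $\mu^+$-measure. On the product of these two sets, $\sum_iiY_i$ has mean $\theta\rho$ and variance at most $Cj\theta\rho$. Choose $\theta\in\Theta(\xi)$ between $C'j$ and $2C'j$, with $C'$ a large constant. By Chebyshev's inequality, $\sum_iiY_i\ge j$ with probability at least $1/2$. This one term of Theorem \ref{formula} gives $P(F\ge j)\gg j^{-c}\log j$.
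\end{proof}

\begin{proof}[Proof of Theorem \ref{sibuya}]
The variable $\sum Y_j$ is Poisson with mean $\theta\tau\rho$. Apply Theorem \ref{formula} to $1-z^{Z_k}$. By \eqref{scale} and \eqref{fdef} the limit is $(1-z)^cf(\xi-\log_2(1-z))$, which gives the generating function.

In the same way, $f(\xi)P(Z=j)$ is given by \eqref{fdef} with $g$ replaced by
\[
g_j(\xi)=\sum_{\theta\in\Theta(\xi)}\frac{\theta^{j-c}e^{-\theta}}{j!}=\frac\lambda{j!}\sum_{m\in\Z}\Gamma(j-c+2\pi im\lambda)\,e^{2\pi im\xi}.
\]
The second expression is the Fourier series of the first. The means of $g_j$ and $g$ over $\R/\Z$ are $\lambda\Gamma(j-c)/j!$ and $\lambda\Gamma(1-c)/c$. Their ratio is \eqref{sib}, which proves the statement about the mixture.

For $j=1,2,3$, the sum $\sum_{m\ne0}|\Gamma(j-c+2\pi im\lambda)|/\Gamma(j-c)$ is less than $2\cdot10^{-6}$, $4\cdot10^{-5}$ and $3\cdot10^{-4}$ respectively. Together with \eqref{gflat}, this gives the numerical values.
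\end{proof}

The law of $F$ is also nearly independent of $\xi$ and $\alpha$, in the following sense.

\begin{cor}\label{gf}
For $0\le z<1$,
\[
1-E(z^F)=(1+\varepsilon)\,\frac{\int\big(\sum_j\tau_j(1-z^j)\big)^c\,d\mu^-}{\int\tau^c\,d\mu^-},\qquad|\varepsilon|<2\cdot10^{-7}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{formula} and \eqref{scale}, $f(\xi)(1-E(z^F))$ is given by \eqref{fdef} with $\tau$ replaced by $\sum_j\tau_j(1-z^j)$. Bound $g$ by its extreme values in both integrals. The common factor $\int D_\alpha\rho^c\,d\mu^+$ is finite and positive because $f$ is, and it cancels.
\end{proof}

{\it Remarks}
\begin{enumerate}
\item With $\varepsilon=0$, Corollary \ref{gf} describes the following variable. Choose $\Pi^-$ with law proportional to $\tau^c\mu^-$, and independently choose $Z$ from Sibuya's distribution. Then add $Z$ independent variables, each equal to $j$ with probability $\tau_j/\tau$. These are the sizes of the equivalence classes.
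\item The threshold $\sqrt k$ plays no special role. The proof works for any threshold which tends to infinity and is $o(k)$.
\item The periodic factor in Theorem \ref{sibuya} equals $1$ at $z=1-2^{-m}$. For example, $E(2^{-Z})=1-\log2$ exactly, for all $\xi$ and $\alpha$.
\item By Theorems \ref{main} and \ref{tail}, the moment $E(F_k^s\mid F_k>0)$ stays bounded as $k\to\infty$ if and only if $s<c$. This is why the integer moments of $F_k$ give no hint of the limit.
\end{enumerate}

\section{Related results and applications}\label{related}

\subsection{Sets of half the size}

The parameter $d$ has a visible effect. The chance of fixing a $k$-set drops by a constant factor at the center of the range.

\begin{cor}
Let $n\to\infty$ through even values, with $k\sim n/2$ and $n-2k\to\infty$. Then $P(F_{n/2}>0)/P(F_k>0)\to\log2$.
\end{cor}

\begin{proof}
Pass to a subsequence on which $\log_2n$ converges modulo $1$. An extra part equal to $0$ halves $\tau$. Since $g$ has period $1$, \eqref{fdef} gives $f_{1/2,0}=2^{-c}f_{1/2,\infty}$, and $2^{-c}=\log2$.
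\end{proof}

Theorem \ref{main} also covers the primitive action of $S_n$ on partitions into two blocks of equal size. The number of fixed points there is $F_{n/2}/2$ unless all cycles of $w$ are even, and that event has probability $O(n^{-1/2})$.

\subsection{Transitive subgroups}

Let $p_n$ be the proportion of elements of $S_n$ which lie in a transitive subgroup other than $S_n$ or $A_n$. {\L}uczak and Pyber \cite{LP} proved that $p_n\to0$. Eberhard, Ford and Koukoulopoulos \cite{EFK} found its order of magnitude when $n$ has a bounded prime factor.

\begin{cor}
As $n\to\infty$ through even values,
\[
p_n\sim f_{1/2,0}(\log_2n)\,(n/2)^{-\delta}(\log n)^{-3/2}.
\]
\end{cor}

\begin{proof}
By \cite[Theorem 1.2]{EFK}, the chance that $w$ preserves a partition into $m$ blocks of equal size is $O(n^{-0.27})$, uniformly for $3\le m\le n/2$. There are $n^{o(1)}$ possible values of $m$. By \cite[Section 7]{DFG}, primitive subgroups not containing $A_n$ contribute at most $n^{-2/3+o(1)}$. Hence $p_n=P(F_{n/2}>0)+O(n^{-1/4})$. Now apply Theorem \ref{main}(3) along subsequences and use the continuity of $f$.
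\end{proof}

\subsection{Analogs and open questions}

Ford \cite{F1} showed that, among integers with a divisor in $(y,2y]$, those with exactly $j$ such divisors form a proportion bounded away from zero for each fixed $j$ and large $y$. We expect analogs of Theorems \ref{main} and \ref{sibuya} for integers, but have not proved them. A factor $T^{-3/2}$ together with a tight conditional law also occurs for weakly subcritical branching processes in a random environment \cite{ABKV}, and Section \ref{ballot} resembles arguments used there.

We have not treated the other imprimitive subgroups, and we have not determined whether the limit laws really vary with $\xi$. Green and Sawhney conjecture that $f_{0,\infty}$ is not constant. By Theorem \ref{sibuya}, this is equivalent to saying that for $\alpha=0$ the law of $Z$ is not exactly Sibuya's. Finally, we do not settle the conjecture in \cite{DFG} that $\lim_{n\to\infty}P(F_k=0)$ increases with $k$. It calls for relative errors of order $1/k$, far smaller than those obtained here.

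\begin{thebibliography}{ABKV}

\bibitem[ABKV]{ABKV} V. I. Afanasyev, C. B\"oinghoff, G. Kersting and V. A. Vatutin, Limit theorems for weakly subcritical branching processes in random environment, {\it J. Theoret. Probab.} {\bf 25} (2012), 703--732.

\bibitem[DFG]{DFG} P. Diaconis, J. Fulman and R. Guralnick, On fixed points of permutations, {\it J. Algebraic Combin.} {\bf 28} (2008), 189--218.

\bibitem[EFG]{EFG} S. Eberhard, K. Ford and B. Green, Permutations fixing a $k$-set, {\it Int. Math. Res. Not.} (2016), no. 21, 6713--6731.

\bibitem[EFK]{EFK} S. Eberhard, K. Ford and D. Koukoulopoulos, Permutations contained in transitive subgroups, {\it Discrete Anal.} (2016), Paper No. 12.

\bibitem[EH]{EH} P. Erd\H{o}s and R. R. Hall, Some new results in probabilistic group theory, {\it Comment. Math. Helv.} {\bf 53} (1978), 448--457.

\bibitem[F1]{F1} K. Ford, The distribution of integers with a divisor in a given interval, {\it Ann. of Math.} {\bf 168} (2008), 367--433.

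\bibitem[F2]{F2} K. Ford, Sharp probability estimates for generalized Smirnov statistics, {\it Monatsh. Math.} {\bf 153} (2008), 205--216.

\bibitem[FGK]{FGK} K. Ford, B. Green and D. Koukoulopoulos, Equal sums in random sets and the concentration of divisors, {\it Invent. Math.} {\bf 232} (2023), 1027--1160.

\bibitem[Gr]{Gr} A. Granville, Cycle lengths in a permutation are typically Poisson, {\it Electron. J. Combin.} {\bf 13} (2006), R107.

\bibitem[GS]{GS} B. Green and M. Sawhney, The proportion of permutations fixing a $k$-set, arXiv:2604.28116 (2026).

\bibitem[LP]{LP} T. {\L}uczak and L. Pyber, On random generation of the symmetric group, {\it Combin. Probab. Comput.} {\bf 2} (1993), 505--512.

\bibitem[Si]{Si} M. Sibuya, Generalized hypergeometric, digamma and trigamma distributions, {\it Ann. Inst. Statist. Math.} {\bf 31} (1979), 373--390.

\bibitem[Ta]{Ta} L. Tak\'acs, {\it Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, New York, 1967.

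\end{thebibliography}

\end{document}
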